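\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\PI}{\ensuremath{\mathcal{P}_1}}
\newcommand{\PII}{\ensuremath{\mathcal{P}_2}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Probe}{\mathsf{Probe}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\En}{\mathsf{En}}
\newcommand{\EXP}{\textnormal{EXPTIME}}
\newcommand{\EEXP}{\textnormal{2EXPTIME}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}

\title{Guarantees in the Dark:\\ Sure-Almost-Sure Synthesis in Stochastic Games with Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A controller is often asked for two things at once: a guarantee that holds in every execution, and a further objective that holds with probability one. This sure-almost-sure synthesis problem is well understood under perfect information. We solve it for stochastic games with signals, in which the controller and its adversary each have their own partial view of the play. For a parity, mean-payoff or energy guarantee and an almost-sure B\"uchi objective, we prove that the problem is decidable and \EEXP-complete. It is \EXP-complete for partially observable Markov decision processes and for one-sided games. The guarantee therefore leaves the complexity of almost-sure synthesis unchanged. It does change the strategies: doubly exponential memory can be necessary, although exponential memory suffices for either requirement alone. Priorities may be hidden from the controller, but weights must be visible. Hiding the weights, or replacing B\"uchi by coB\"uchi, makes the problem undecidable.
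\end{abstract}

\section{Introduction}

\runin{Two ways of winning.} Games with imperfect information model controllers that only know their environment through sensors. A strategy wins \emph{surely} if every execution is correct, and \emph{almost surely} if the incorrect ones have probability zero. Sure winning is decidable for all $\omega$-regular objectives~\cite{Reif,CDHR}, but it gains nothing from randomization or from the ignorance of the adversary. Almost-sure winning exploits both. It is decidable for B\"uchi objectives, even when both players are partially informed~\cite{BGG,GS}, and undecidable for coB\"uchi objectives~\cite{BGB}.

\runin{Asking for both.} In \emph{sure-almost-sure synthesis}, one strategy must meet a critical requirement surely and a second requirement almost surely. The problem has been solved for Markov decision processes (MDPs)~\cite{BRR} and for turn-based stochastic games~\cite{CP,DG}. These solutions assume perfect information, and use end-components or positional strategies of the adversary. Under partial observation those tools are unavailable. The known almost-sure strategies are also unsuitable: they randomize over all safe actions forever, and so in general have executions that violate a liveness guarantee. To our knowledge, decidability was open. We establish it, with the exact complexity (Table~\ref{tab}).

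\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l||c|c|c|}
\hline
\multicolumn{2}{|c||}{} & sure parity & almost-sure B\"uchi & \textbf{both}\\
\hline\hline
general games & complexity & \EXP & \EEXP & \textbf{2EXPTIME-complete}\\
 & memory & exponential & exponential & \textbf{doubly exponential}\\
\hline
adversary better informed & complexity & \EXP & \EXP & \textbf{EXPTIME-complete}\\
 & memory & exponential & exponential & \textbf{exponential}\\
\hline
controller sees the state & complexity & NP $\cap$ coNP & \EXP & \textbf{EXPTIME-complete}\\
 & memory & positional & positional & \textbf{exponential}\\
\hline
\end{tabular}
\medskip
\caption{The last column is new, and its memory bounds are tight. It also holds for energy and mean-payoff guarantees, except that a non-strict mean-payoff threshold may require infinite memory.}
\label{tab}
\end{table}

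\runin{Example.} In each time slot, a sensor either transmits on one of two frequencies or recalibrates. It receives no acknowledgments. A jammer blocks one frequency of its choice in each slot, and blocks both in the $k$ slots after a recalibration. The sensor must recalibrate infinitely often in every execution, and must deliver infinitely many messages with probability one. A deterministic schedule delivers nothing, since the jammer can predict it. Choosing uniformly among the three actions delivers enough, but has an execution without recalibration. The solution is to transmit on random frequencies for $k+1$ slots, recalibrate, and start again. Thus the random play has to be cut into rounds that surely end, yet outlast the adversary. Our algorithms decide when this can be done.

\runin{Contributions.} First, we solve the problem for parity guarantees, whose priorities need not be observable (Thm.~\ref{thm:parity}). We reduce it to a parity game in which one move stands for an entire round of random play. Second, we show that rounds, and hence memory, may have to be doubly exponential (Thm.~\ref{thm:memory}). Third, we solve the problem for mean-payoff guarantees (Thm.~\ref{thm:mp}) and for energy guarantees with unbounded capacity (Thm.~\ref{thm:energy}), where we also compute the least initial credit. In the energy case, the adversary's knowledge involves unbounded counters, and the main step is to bound them. Finally, we show that three natural extensions are undecidable (Prop.~\ref{prop:limits}).

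\runin{Related work.} Worst-case guarantees were combined with expected values by Bruy\`ere et al.~\cite{BFRR} and Almagor et al.~\cite{AKV}, and with probabilistic parity objectives in~\cite{BRR,BGR,CP,DG,YT}. All these papers assume perfect information. In that setting, Doyen and Guha~\cite{DG} show that finite memory suffices when the almost-sure objective is B\"uchi. For partially observable MDPs (POMDPs), guarantees have been studied for discounted sums~\cite{CNPRZ} and for energy with a fixed capacity~\cite{BCCGN}. Both are safety properties, and there is no adversary.

The closest work is that of Bertrand, Genest and Gimbert~\cite{BGG} and of Gripon and Serre~\cite{GS}, who solve the case of a trivial guarantee. Two ideas in Sect.~\ref{sec:problem} come from them: the adversary may bet on the current situation, and a subset construction tells whether he can then avoid the target forever. When the adversary sees everything, the resulting condition on strategy trees is within reach of tree automata, as used in~\cite{KV}. In general it relates different branches at equal depth, and we handle it with rounds instead.

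\runin{Outline.} Sect.~\ref{sec:prelim} fixes notation. Sect.~\ref{sec:problem} states the problem and removes the probabilities from it. Sects.~\ref{sec:parity}, \ref{sec:mp} and~\ref{sec:energy} treat the three kinds of guarantees, and Sect.~\ref{sec:limits} the undecidable extensions.

\section{Preliminaries}\label{sec:prelim}

\runin{Games with signals.} A game $G=(S,s_0,A,B,C,D,p)$ is played by the controller \PI{} and the adversary \PII. It has finite sets of states $S$, actions $A$ and $B$, and signals $C$ and $D$, and an initial state $s_0$. In state $s$, the players simultaneously choose $a\in A$ and $b\in B$. With rational probability $p(c,d,s'\mid s,a,b)$, player \PI{} receives $c$, player \PII{} receives $d$, and the state becomes $s'$. Each signal includes the action of its receiver, written $\act(c)\in A$ and $\act(d)\in B$. We write $s\step{c,d}s'$ if $p(c,d,s'\mid s,\act(c),\act(d))>0$. A \emph{path} is a sequence $s\step{c_1,d_1}s_1\step{c_2,d_2}\cdots$, and its \emph{history} is $c_1c_2\cdots$. A \emph{play} is an infinite path from $s_0$.

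We say that \PI{} \emph{sees the state} if $c$ determines $s'$ on all transitions, and that \PII{} is \emph{better informed} if $d$ determines $c$. In either case the game is \emph{one-sided}. A POMDP is a game with $|B|=1$. The signals of \PII{} are then irrelevant, so we regard him as better informed.

\runin{Strategies.} Strategies $\sigma$ of \PI{} and $\tau$ of \PII{} map $C^*$ and $D^*$ to distributions on $A$ and $B$, respectively. They induce a probability measure $\mathbb{P}^{\sigma,\tau}$ on plays. A strategy is \emph{pure} if it never randomizes. A path is \emph{consistent} with $\sigma$ if $\act(c_i)\in\Supp\,\sigma(c_1\cdots c_{i-1})$ for all $i$, and similarly for $\tau$. The \emph{outcomes} of $\sigma$ are the plays consistent with it. The finite prefixes of their histories are the \emph{$\sigma$-histories}. By K\"onig's lemma, an infinite word whose prefixes are all $\sigma$-histories is the history of an outcome. A strategy has \emph{memory} $m$ if $\sigma(h)$ only depends on the state reached on $h$ by a deterministic automaton with $m$ states.

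\runin{Objectives.} For $T\subseteq S$, a play satisfies $\text{B\"uchi}(T)$ if it visits $T$ infinitely often, and the complement is a coB\"uchi objective. Given priorities $S\to\{0,\dots,|S|\}$, a play satisfies the \emph{parity} objective if the largest priority seen infinitely often is even. \emph{Visible weights} are given by $w\colon C\to\mathbb{Z}$ in binary. We extend $w$ additively to words and let $W=\max(1,\max_c|w(c)|)$. A play with history $c_1c_2\cdots$ satisfies
\begin{itemize}
\item the \emph{mean-payoff} objective $\MP_{>0}$ (resp.\ $\MP_{\ge0}$) if $\liminf_n w(c_1\cdots c_n)/n$ is $>0$ (resp.\ $\ge0$);
\item the \emph{energy} objective $\En(e_0)$, for a credit $e_0\in\mathbb{N}$, if $e_0+w(c_1\cdots c_n)\ge0$ for all $n$.
\end{itemize}
Other rational mean-payoff thresholds reduce to $0$ by rescaling and shifting the weights.

\runin{Observers.} For $L\subseteq S$, let $\Post(L,c)=\{s'\mid s\step{c,d}s' \text{ for some } s\in L,\ d\in D\}$. An \emph{observer} is a possibly infinite set $Q$ with an initial element $q_0$, a partial transition function $(q,c)\mapsto q\cdot c$, and nonempty sets $K(q)\subseteq S$, such that
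\begin{itemize}
\item $K(q_0)=\{s_0\}$;
\item $q\cdot c$ is defined exactly when $\Post(K(q),c)\neq\emptyset$, and then $K(q\cdot c)=\Post(K(q),c)$.
\end{itemize}
So $K(q_0\cdot h)$ is the set of states reachable from $s_0$ with history $h$. For $a\in A$, let $\Sig(q,a)$ be the set of signals $c$ such that $\act(c)=a$ and $q\cdot c$ is defined. This set is nonempty. The corresponding elements $q\cdot c$ are the \emph{$a$-successors} of $q$.

The \emph{history observer} consists of the histories of finite paths from $s_0$, under concatenation. The \emph{belief observer} consists of the sets $K(h)$ for these histories. It has at most $2^{|S|}$ elements, and at most $|S|$ if \PI{} sees the state.

\section{Sure-Almost-Sure Synthesis}\label{sec:problem}

\begin{definition}
Let $G$ be a game, $\Phi$ a set of plays called the \emph{guarantee}, and $T\subseteq S$. A strategy $\sigma$ is \emph{winning} if
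\begin{align}
&\text{every outcome of $\sigma$ belongs to $\Phi$, and}\label{eq:sure}\\
&\mathbb{P}^{\sigma,\tau}(\text{B\"uchi}(T))=1\ \text{ for every strategy $\tau$ of \PII.}\label{eq:as}
\end{align}
The \emph{sure-almost-sure (SAS) problem} asks whether a winning strategy exists.
\end{definition}

Neither player is restricted in memory. Almost-sure reachability and conjunctions of B\"uchi objectives reduce to~\eqref{eq:as} by the usual product constructions.

\subsection{Menus and refuges}

A \emph{menu} on an observer $Q$ is a function $\alpha\colon Q\to2^A$, possibly with empty values. By a \emph{pair} we always mean $(s,q)$ with $s\in K(q)$. An \emph{$\alpha$-path} from $(s,q)$ is a finite path $s\step{c_1,d_1}\cdots\step{c_n,d_n}s_n$ with $\act(c_i)\in\alpha(q\cdot c_1\cdots c_{i-1})$ for all $i$. It ends in the pair $(s_n,q\cdot c_1\cdots c_n)$. A path \emph{hits} $T$ if $n\ge1$ and $s_n\in T$.

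\begin{definition}
A pair is a \emph{refuge} of $\alpha$ if, for some pure $\tau$, no $\alpha$-path from it that is consistent with $\tau$ hits $T$. It is \emph{$N$-exposed} if, for every pure $\tau$, some $\alpha$-path from it of length at most $N$ is consistent with $\tau$ and hits $T$.
\end{definition}

Enlarging a menu can only remove refuges. We will also use the following fact.

\begin{remark}\label{rem:ext}
Suppose that an $\alpha$-path consistent with a pure $\tau$ ends in a pair that is not a refuge. Then it extends to an $\alpha$-path consistent with $\tau$ that hits $T$. To see this, apply the definition to the strategy $v\mapsto\tau(d_1\cdots d_nv)$.
\end{remark}

For a finite observer, let $\beta(Q)=2^{|S|}|Q|$ if \PII{} is better informed, and $\beta(Q)=2^{|S||Q|}$ otherwise.

\begin{lemma}\label{lem:exposed}
A pair that is not a refuge is $N$-exposed for some $N$. If $Q$ is finite, then $N=\beta(Q)$ suffices, and the refuges can be computed in time polynomial in $|G|$ and $\beta(Q)$.
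\end{lemma}
\begin{proof}
The pure strategies that witness that a pair is not $N$-exposed form a closed subset of the compact space $B^{D^*}$. These sets decrease with $N$. If all are nonempty, they have a common element, and the pair is a refuge.

For finite $Q$, consider the following safety game on sets of pairs. In position $L$, player \PII{} picks $b$, an opponent picks $d$ with $\act(d)=b$, and the next position is
\[
\{(s',q\cdot c)\mid (s,q)\in L,\ \act(c)\in\alpha(q),\ s\step{c,d}s'\}.
\]
Player \PII{} loses if this set contains a pair with $s'\in T$. Starting from $\{(s,q)\}$, the position after $d_1\cdots d_n$ is the set of ends of the $\alpha$-paths from $(s,q)$ that carry these signals. So $(s,q)$ is a refuge exactly when \PII{} wins from $\{(s,q)\}$. If \PII{} is better informed, all pairs in a reachable position have the same second component. In all cases at most $\beta(Q)$ positions are needed. The attractor computation solves the game, and when the opponent wins, he does so within $\beta(Q)$ steps.\qed
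\end{proof}

The next two lemmas give a necessary and a sufficient condition for~\eqref{eq:as}. We say that $\sigma$ \emph{follows} $\alpha$ if $\Supp\,\sigma(h)\subseteq\alpha(q_0\cdot h)$ for all $\sigma$-histories $h$. In particular, $\sigma$ follows the menu $\Supp\,\sigma$ on the history observer.

\begin{lemma}\label{lem:nec}
Suppose that $\sigma$ satisfies~\eqref{eq:as} and follows $\alpha$. If $h$ is a $\sigma$-history, then no pair $(s,q_0\cdot h)$ is a refuge of $\alpha$.
\end{lemma}
\begin{proof}
Suppose that $\tau'$ witnesses such a refuge. Take a path $\rho$ from $s_0$ to $s$ with history $h$. Let $\tau$ play the actions of \PII{} along $\rho$ for $|h|$ steps, whatever it observes, and then apply $\tau'$ to the later signals. The prefix $\rho$ has positive probability under $\sigma$ and $\tau$. Every finite continuation of $\rho$ with positive probability is an $\alpha$-path from $(s,q_0\cdot h)$ consistent with $\tau'$. Hence $T$ is not visited after $\rho$, which contradicts~\eqref{eq:as}.\qed
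\end{proof}

Call a $\sigma$-history $h$ \emph{$N$-probing} if all pairs $(s,h)$ are $N$-exposed for the menu $\Supp\,\sigma$.

\begin{lemma}\label{lem:suf}
Let $\sigma$ be a strategy whose distributions are uniform on their supports, and let $N\in\mathbb{N}$. Suppose that, against every $\tau$, the history of the play almost surely has infinitely many $N$-probing prefixes. Then $\sigma$ satisfies~\eqref{eq:as}.
\end{lemma}
\begin{proof}
Fix $\tau$. Let $p_{\min}$ be the least positive transition probability, and let $\delta=(p_{\min}/(|A||B|))^N$. Consider a prefix $\rho$ of positive probability whose history is $N$-probing. Define a pure strategy for the continuation by always taking a most likely action of $\tau$. Such an action has probability at least $1/|B|$. Some continuation of $\rho$ of length at most $N$ is consistent with $\sigma$ and with this pure strategy, and hits $T$. Its probability given $\rho$ is at least $\delta$.

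Let $E_m$ be the event that $T$ is not visited after step $m$. Almost surely, the conditional probability of $E_m$ given the first $n$ steps is at most $1-\delta$ for infinitely many $n$. By L\'evy's zero-one law it converges almost surely to the indicator of $E_m$. So $\mathbb{P}^{\sigma,\tau}(E_m)=0$ for all $m$.\qed
\end{proof}

\subsection{Lower bounds}

Every kind of guarantee that we study can be made trivial, by setting all priorities to $0$ or all weights to $1$. The following known bounds therefore apply to all of them.

\begin{lemma}\label{lem:hard}
With the trivial guarantee, the SAS problem is \EEXP-hard. It is \EXP-hard for POMDPs, and also for games in which \PI{} sees the state.
\end{lemma}
\begin{proof}
The first claim is proved in~\cite{BGG,GS} and the second in~\cite{CDH}. For the third, it is \EXP-hard to decide whether a set $T$ can be avoided almost surely in a POMDP~\cite{CDH}. This is the same as avoiding $T$ surely with a pure strategy. Hand the POMDP to \PII, and let \PI{} have one action and see the state. At each step, restart the POMDP with probability $1/2$ and inform \PII. If $T$ can be avoided in the POMDP, then \PII{} avoids it forever. Otherwise Lemma~\ref{lem:exposed} gives one $N$ such that every history ending in a restart is $N$-probing, and \PI{} wins by Lemma~\ref{lem:suf}.\qed
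\end{proof}

\section{Parity Guarantees}\label{sec:parity}

\subsection{Overview of the approach}

\begin{theorem}\label{thm:parity}
The SAS problem for parity guarantees is \EEXP-complete, and \EXP-complete for one-sided games. If a winning strategy exists, there is one with doubly exponential memory, and with exponential memory in one-sided games.
\end{theorem}

By Lemmas~\ref{lem:exposed} and~\ref{lem:nec}, below each node of a winning strategy there is a finite tree in which \PII{} cannot be sure to avoid $T$. We take these trees as the moves of a new game. There are infinitely many of them, but the guarantee only depends on where each branch ends and on the largest priority along it. Once the acceptable values of these two data are fixed, there is a most permissive menu that respects them, and Lemma~\ref{lem:exposed} can test it.

\runin{Making the priorities visible.} The histories of the plays that violate the guarantee are recognized by a nondeterministic parity automaton with state set $S$, and so by a B\"uchi automaton with $m=O(|S|^2)$ states. Such an automaton has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities~\cite{Pit}. We complement it and take the product with the belief observer. This gives an observer $Q$ of exponential size and priorities $\omega\colon Q\to\{0,\dots,\kappa\}$, with $\kappa$ polynomial, such that
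\begin{quote}
$(*)$\quad the run of $Q$ on the history of a play satisfies the parity condition $\omega$ if and only if all plays with that history satisfy the guarantee.
\end{quote}
If \PI{} sees the state, we use the belief observer with the original priorities, so that $|Q|\le|S|$.

Let $Q^+=\{0,\dots,\kappa\}\times Q$. It is an observer, with $K(k,q)=K(q)$ and
\[
(k,q)\cdot c=\bigl(\max(k,\omega(q\cdot c)),\ q\cdot c\bigr).
\]
Put $N=\beta(Q^+)$. This number is doubly exponential in general and exponential in one-sided games.

\subsection{The game of rounds}

\begin{definition}
A \emph{round} from $q\in Q$ is a finite prefix-closed set $t\subseteq C^*$ in which every inner node $u$ has a nonempty set of actions $A_u$, and has as children exactly the words $uc$ with $c\in\Sig(q\cdot u,a)$ and $a\in A_u$. We further require that, for every $s\in K(q)$ and every pure $\tau$, some path from $s$ is consistent with $\tau$, has its history in $t$, and hits $T$.

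The \emph{summary} of a node $u$ is $(0,q)\cdot u\in Q^+$. For $X\subseteq Q^+$, we write $\Probe(q,X)$ if there is a round from $q$ all of whose leaves have their summary in $X$.
\end{definition}

The root of a round is never a leaf, since a hitting path has positive length.

The \emph{game of rounds} is a finite parity game with perfect information. Its positions are the elements of $Q^+$, and $(k,q)$ has priority $k$. In position $(k,q)$, player \PI{} picks a set $X$ with $\Probe(q,X)$, and loses if there is none. The opponent then picks the next position in $X$.

\begin{lemma}\label{lem:rounds}
There is a winning strategy in $G$ if and only if \PI{} wins the game of rounds from $(0,q_0)$.
\end{lemma}
\begin{proof}
Both directions use the same observation. If a run of $Q$ is cut into nonempty finite blocks, then the largest priority that occurs infinitely often is also the largest block maximum that occurs infinitely often.

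Let $\sigma$ be winning and let $h$ be a $\sigma$-history. By Lemmas~\ref{lem:nec} and~\ref{lem:exposed}, and since $K(h)$ is finite, $h$ is $N_h$-probing for some $N_h$. Hence
\[
t_h=\{u\mid hu\text{ is a $\sigma$-history and }|u|\le N_h\}
\]
is a round from $q_0\cdot h$. In the game of rounds, \PI{} maintains a $\sigma$-history $h$, initially empty, such that the current position has the form $(k,q_0\cdot h)$. He plays the set of summaries of the leaves of $t_h$. When the opponent picks one, \PI{} appends to $h$ a leaf with this summary. The limit of these words is the history of an outcome of $\sigma$, and all plays with this history are outcomes of $\sigma$. By~\eqref{eq:sure} and $(*)$, its run satisfies $\omega$. So \PI{} wins.

Conversely, suppose that \PI{} wins the game of rounds. Then he has a positional winning strategy $x\mapsto X_x$~\cite{EJ}. For each position $x=(k,q)$ reachable under it, fix a round $t_x$ that witnesses $\Probe(q,X_x)$. Define $\sigma$ as follows, starting with $x=(0,q_0)$. Descend $t_x$ according to the signals received, playing uniformly on $A_u$ at node $u$. At a leaf, replace $x$ by the summary of this leaf and repeat.

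The history of any outcome of $\sigma$ is a concatenation of leaves. Their summaries form a play consistent with the positional strategy, so $(*)$ gives~\eqref{eq:sure}. Only finitely many rounds are used. If $N'$ bounds their depths, then every history at which a round starts is $N'$-probing, and Lemma~\ref{lem:suf} gives~\eqref{eq:as}.\qed
\end{proof}

\subsection{Computing the moves}

Fix $X\subseteq Q^+$. Let $R_0=X$, and let $R_{i+1}$ consist of $R_i$ and of all $r\in Q^+$ that have an action whose successors all lie in $R_i$. Let $R=\bigcup_iR_i$, and define the menu
\[
\alpha_X(r)=\{a\in A\mid \text{all $a$-successors of $r$ lie in }R\}.
\]

\begin{lemma}\label{lem:probe}
$\Probe(q,X)$ holds if and only if no pair $(s,(0,q))$ is a refuge of $\alpha_X$. In that case there is a witnessing round in which the actions at a node $u$, and whether $u$ is a leaf, only depend on the summary of $u$ and on $\min(|u|,N)$.
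\end{lemma}
\begin{proof}
Let $t$ witness $\Probe(q,X)$. By induction from the leaves, the summary of every node lies in $R$. Hence $A_u\subseteq\alpha_X((0,q)\cdot u)$ for every inner node $u$. A path from $s\in K(q)$ with history in $t$ is therefore an $\alpha_X$-path from $(s,(0,q))$. So this pair is not a refuge.

Conversely, suppose that none of these pairs is a refuge. By Lemma~\ref{lem:exposed}, they are all $N$-exposed. In particular $\alpha_X(0,q)\ne\emptyset$. We build a tree from the root, treating a node $u$ with summary $r$ by the first rule that applies.
\begin{enumerate}
\item If $|u|<N$ and $\alpha_X(r)\ne\emptyset$, set $A_u=\alpha_X(r)$.
\item If $r\in X$, make $u$ a leaf.
\item If $r\in R_{i+1}\setminus R_i$, let $A_u$ consist of one action, fixed for $r$, whose successors all lie in $R_i$.
\end{enumerate}
The first rule applies to the root. All other nodes have their summary in $R$, so some rule always applies. From depth $N$ on, the index $i$ strictly decreases along each branch, so the tree is finite. Its leaves have their summaries in $X$. It contains the history of every $\alpha_X$-path of length at most $N$ from a pair $(s,(0,q))$. It is therefore a round.\qed
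\end{proof}

\begin{proof}[of Theorem~\ref{thm:parity}]
The lower bounds are in Lemma~\ref{lem:hard}. For the upper bounds, we solve the game of rounds without listing its moves. The predicate $\Probe$ is monotone in $X$, so \PI{} can force the next position from $(k,q)$ into a set $Y$ exactly when $\Probe(q,Y)$ holds. By the fixed-point characterization of parity games~\cite{EJ}, his winning region is
\[
\eta_\kappa Y_\kappa\cdots\mu Y_1\,\nu Y_0.\ \{(k,q)\in Q^+\mid\Probe(q,Y_k)\},
\]
where $\eta_k$ is $\nu$ for even $k$ and $\mu$ for odd $k$. Nested iteration evaluates this expression with $(|Q^+|+1)^{O(\kappa+1)}$ calls to $\Probe$, an exponential number. By Lemmas~\ref{lem:probe} and~\ref{lem:exposed}, each call takes time polynomial in $|G|$ and $N$. Lemma~\ref{lem:rounds} now gives both time bounds.

For the memory, use the rounds of Lemma~\ref{lem:probe} in the strategy of Lemma~\ref{lem:rounds}. It suffices to store the position $x$, the current summary and a counter up to $N$. This takes at most $|Q^+|^2(N+1)$ states.\qed
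\end{proof}

\subsection{Memory requirements}

For~\eqref{eq:as} alone, the belief observer provides enough memory~\cite{BGG}. For~\eqref{eq:sure} alone, $Q$ does. We now show that the conjunction can cost one more exponential. The same family of games serves for all our guarantees.

\begin{theorem}\label{thm:memory}
For each $n\ge1$, there is a game with $O(n^2)$ states and a B\"uchi guarantee in which \PI{} has a winning strategy, but none with memory at most $n(2^{2^n}-1)$. The same holds for the guarantees $\MP_{>0}$, $\MP_{\ge0}$ and $\En(e_0)$, with weights in $\{-1,1\}$.
\end{theorem}
\begin{proof}
Call a sequence over an ordered alphabet \emph{separated} if between any two occurrences of a letter there is a larger letter. The largest letter occurs at most once in such a sequence. So the maximal length $\ell_k$ over $k$ letters satisfies $\ell_0=0$ and $\ell_k=2\ell_{k-1}+1$, which gives the classical ruler sequence of length $2^k-1$. We use the alphabet $\{0,1\}^n$, ordered lexicographically, and put $\ell=2^{2^n}-1$.

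\emph{The game.} Let $A=\{0,1,\sharp\}$ and $B=\{0,1\}$. Player \PI{} only observes his own actions. Player \PII{} observes his own actions and the occurrences of $\sharp$. There is an absorbing state $\bot\notin T$. From every other state, $\sharp$ leads to $s_0$ and starts a new \emph{epoch}, and $s_0$ is entered in no other way. The steps of an epoch are grouped into blocks of length $n$. In each block, \PI{} writes a word $x$ and \PII{} writes a word $y$. The game runs two checks.
\begin{itemize}
\item At the first step of the epoch, an index $r\in\{1,\dots,n\}$ is drawn uniformly. The state stores the $r$-th bit of the first word of \PI. If he writes a different $r$-th bit in a later block of the epoch, the play moves to $\bot$.
\item The state holds a flag, which is down when the epoch starts. After a block with $y>x$, the flag is lowered. After a block with $y=x$, it is raised, and if it was already up, the new state belongs to $T$.
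\end{itemize}
The words are compared bit by bit, so $O(n^2)$ states suffice. The B\"uchi guarantee asks for infinitely many visits to $s_0$. For the other guarantees, $\sharp$ has weight $1$ and the two bits have weight $-1$.

\emph{A winning strategy.} Player \PI{} repeats the following: play $\sharp$ for $n(\ell+1)+1$ steps, draw $x$ uniformly, and write it $\ell+1$ times. All outcomes satisfy all the guarantees. The $\ell+1$ words that \PII{} writes meanwhile are independent of $x$, and cannot form a separated sequence. Whatever the past, $T$ is therefore visited in each repetition with probability at least $2^{-n}$. This gives~\eqref{eq:as}.

\emph{The lower bound.} Suppose that $\sigma$ wins with memory $m\le n\ell$. If a $\sigma$-history contained $m$ consecutive bits, a memory state would repeat along them. Iterating this loop would give an outcome with finitely many $\sharp$, which violates each of the guarantees. So every epoch has at most $\ell$ complete blocks.

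Let $\tau$ write a separated sequence of length $\ell$, restarting it in each epoch. If $\sigma$ could change a bit of its word within an epoch, the play would reach $\bot$ with positive probability, contradicting~\eqref{eq:as}. So \PI{} uses a single word $x$ in each epoch. A visit to $T$ then requires \PII{} to write $x$ twice with no larger word in between, which $\tau$ never does. This contradicts~\eqref{eq:as}.\qed
\end{proof}

\begin{remark}
Exponential memory is necessary in both kinds of one-sided games. For POMDPs, this holds without any guarantee~\cite{CDH}. For the other kind, modify the game above. Let \PII{} write one letter $y\in\{1,\dots,n\}$ per step, and let $x$ be drawn by chance in each epoch, hidden from \PII. Player \PI{} sees the state and only chooses between continuing and $\sharp$. There are $O(n)$ states. A repetition of both the state and the memory within an epoch can be iterated forever. So the same proof shows that \PI{} wins, but needs memory $\Omega(2^n/n)$.
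\end{remark}

\section{Mean-Payoff Guarantees}\label{sec:mp}

\begin{theorem}\label{thm:mp}
For each of the guarantees $\MP_{>0}$ and $\MP_{\ge0}$, the SAS problem is \EEXP-complete, and \EXP-complete for one-sided games. For $\MP_{>0}$, doubly exponential memory suffices, and exponential memory suffices in one-sided games.
\end{theorem}

From now on, $Q$ is the belief observer and $N=\beta(Q)$. For $Z\subseteq Q$, define a menu $\alpha^Z$ as follows. If $q\in Z$, then $\alpha^Z(q)$ is the set of actions whose successors all lie in $Z$. Otherwise it is empty.

Let $\Gamma_Z$ be the following game with perfect information. In position $q$, player \PI{} picks $a\in\alpha^Z(q)$, and loses if there is none. The opponent picks $c\in\Sig(q,a)$, and the game moves to $q\cdot c$. Player \PI{} wins if the weights of the signals satisfy the guarantee. Put
\[
F(Z)=\{q\in Z\mid \text{\PI{} wins $\Gamma_Z$ from $q$, and no pair $(s,q)$ is a refuge of $\alpha^Z$}\}.
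\]
The menu $\alpha^Z$ grows with $Z$, so $F$ is monotone. Let $Z^*$ be its greatest fixed point.

The strategy below compensates each risky phase by a phase of worst-case play, as does the combined strategy of~\cite{BFRR}. For the non-strict threshold, these phases grow, as in mean-payoff parity games~\cite{CHJ}.

\begin{lemma}\label{lem:mp}
There is a winning strategy if and only if $q_0\in Z^*$.
\end{lemma}
\begin{proof}
Let $\sigma$ be winning, and let $Z=\{q_0\cdot h\mid h\text{ is a $\sigma$-history}\}$. Then $\sigma$ follows $\alpha^Z$. Take $q=q_0\cdot h$ with $h$ a $\sigma$-history. No pair $(s,q)$ is a refuge, by Lemma~\ref{lem:nec}. Moreover, \PI{} wins $\Gamma_Z$ from $q$ by choosing, after signals $u$, any action in $\Supp\,\sigma(hu)$. Indeed, the resulting word, prefixed by $h$, is the history of an outcome of $\sigma$, and a prefix does not affect the mean-payoff. Hence $Z\subseteq F(Z)$, and so $q_0\in Z\subseteq Z^*$.

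Conversely, let $q_0\in Z^*$. Player \PI{} wins $\Gamma_{Z^*}$ from every position in $Z^*$, and one positional strategy $f$ does so from all of them~\cite{EM}. Every cycle that $f$ allows has weight at least $0$, and at least $1$ in the strict case. A path of length $L$ that follows $f$ decomposes into at least $L/|Q|-1$ simple cycles and fewer than $|Q|$ other steps. Its weight is therefore at least $-|Q|W$, and at least $L/|Q|-1-|Q|W$ in the strict case.

Let $\sigma$ play in periods $j=1,2,\dots$. In period $j$, it plays uniformly on $\alpha^{Z^*}$ for $N$ steps, and then follows $f$ for $L_j$ steps. The belief stays in $Z^*$. By Lemma~\ref{lem:exposed}, each period starts at an $N$-probing history, so Lemma~\ref{lem:suf} gives~\eqref{eq:as}.

For $\MP_{>0}$, take $L_j=L=|Q|\,((N+|Q|)W+2)$. Each period then has weight at least $1$, so every outcome has mean-payoff at least $1/(N+L)$. For $\MP_{\ge0}$, take $L_j=j$. A prefix that ends in period $j$ has weight at least $-j(N+|Q|)W$ and length at least $j(j-1)/2$. So every outcome has nonnegative mean-payoff.\qed
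\end{proof}

\begin{proof}[of Theorem~\ref{thm:mp}]
Computing $Z^*$ takes at most $|Q|+1$ evaluations of $F$. Each uses Lemma~\ref{lem:exposed} and solves a mean-payoff game, which takes time polynomial in $|G|$, $|Q|$ and $W$~\cite{ZP}. In the strict case, the strategy above has memory $|Q|(N+L)$. The lower bounds are in Lemma~\ref{lem:hard}.\qed
\end{proof}

For $\MP_{\ge0}$, infinite memory can be necessary even with perfect information. It suffices to offer one action of weight $0$ that avoids $T$ and one of weight $-1$ that visits it.

\section{Energy Guarantees}\label{sec:energy}

\subsection{Overview of the approach}

\begin{theorem}\label{thm:energy}
The least credit $e_0\in\mathbb{N}\cup\{\infty\}$ for which \PI{} wins with guarantee $\En(e_0)$ is computable in doubly exponential time. If it is finite, it is at most $|Q|W$, and doubly exponential memory suffices. The SAS problem is \EEXP-complete, whether the credit is given or existentially quantified. For one-sided games, time and memory are exponential and both problems are \EXP-complete.
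\end{theorem}

Here a loss cannot be repaid later, so the actions available to \PI{} depend on his current credit. The adversary need not know this credit. He has to keep track of a possible credit for each pair $(s,q)$, and his subset game is infinite. We prove two bounds that make the problem finite. The first limits the credit that \PI{} needs. The second limits the credit that \PII{} can let him reach.

\subsection{Credit functions}

Consider the observer $Q\times\mathbb{Z}$, with initial element $(q_0,e_0)$, sets $K(q,e)=K(q)$ and transitions $(q,e)\cdot c=(q\cdot c,\,e+w(c))$. We write its pairs as $(s,q,e)$. A function $z\colon Q\to\mathbb{N}\cup\{\infty\}$ defines the menu
\[
\alpha_z(q,e)=\{a\in A\mid e+w(c)\ge z(q\cdot c)\text{ for all }c\in\Sig(q,a)\}.
\]
This set grows when $e$ increases and when $z$ decreases. In particular, raising all credits of an $\alpha_z$-path by the same amount gives an $\alpha_z$-path.

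\begin{definition}
The function $z$ \emph{fails at} $q$ if $z(q)<\infty$ and some pair $(s,q,z(q))$ is a refuge of $\alpha_z$. It is \emph{sound} if it fails nowhere.
\end{definition}

If $z$ is sound and $e\ge z(q)$, then no pair $(s,q,e)$ is a refuge, and so $\alpha_z(q,e)\neq\emptyset$.

The constant function $\infty$ is sound. Let $z^*$ be the pointwise minimum of all sound functions. It is sound as well: for each $q$, some sound $z$ has $z(q)=z^*(q)$, and $\alpha_z\subseteq\alpha_{z^*}$.

\begin{lemma}\label{lem:credit}
There is a winning strategy for the guarantee $\En(e_0)$ if and only if $e_0\ge z^*(q_0)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be winning. Define $z(q)$ as the least value of $e_0+w(h)$ over the $\sigma$-histories $h$ with $q_0\cdot h=q$, or $\infty$ if there is none. These values are nonnegative by~\eqref{eq:sure}, and $\sigma$ follows $\alpha_z$ by construction. Lemma~\ref{lem:nec}, applied to histories that attain the minima, shows that $z$ is sound. Hence $z^*(q_0)\le z(q_0)\le e_0$.

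Conversely, let $e_0\ge z^*(q_0)$. By Lemma~\ref{lem:exposed}, there is an $N'$ such that the finitely many pairs $(s,q,z^*(q))$ with $z^*(q)<\infty$ are all $N'$-exposed. The strategy keeps the belief $q$ and a virtual credit $e$, to which it adds the weights received. It plays uniformly on $\alpha_{z^*}(q,e)$. Initially, and after every $N'$ steps, it sets $e$ to $z^*(q)$.

By the definition of the menu, $e\ge z^*(q)\ge0$ holds at all times, so an action is always available. Resetting never increases $e$, so the true credit is at least $e$. This gives~\eqref{eq:sure}. Each reset takes place at an $N'$-probing history, and Lemma~\ref{lem:suf} gives~\eqref{eq:as}.\qed
\end{proof}

Although $N'$ may be doubly exponential, the credit obeys the bound known for energy games with perfect information on $Q$~\cite{BCDGR}.

\begin{lemma}\label{lem:gap}
Every finite value of $z^*$ is at most $|Q|W$.
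\end{lemma}
\begin{proof}
Suppose not. List $0$ and the finite values of $z^*$ in increasing order. There are at most $|Q|$ gaps, so two consecutive entries satisfy $\theta'\ge\theta+W+1$. Let $H=\{q\mid\theta'\le z^*(q)<\infty\}$, which is nonempty. Let $z$ equal $z^*-1$ on $H$ and $z^*$ elsewhere. We show that $z$ is sound, contradicting the minimality of $z^*$.

Since $\alpha_{z^*}\subseteq\alpha_z$, we have:
\begin{equation}\label{eq:low}
\text{if $q\notin H$ and $e\ge z(q)$, then no pair $(s,q,e)$ is a refuge of $\alpha_z$.}
\end{equation}
So $z$ does not fail outside $H$. Next, we claim:
\begin{equation}\label{eq:high}
\text{if $q\in H$ and $e\ge z^*(q)$, then $\alpha_{z^*}(q,e)\subseteq\alpha_z(q,e-1)$.}
\end{equation}
Take $a\in\alpha_{z^*}(q,e)$ and $c\in\Sig(q,a)$. If $q\cdot c\in H$, then $e-1+w(c)\ge z^*(q\cdot c)-1=z(q\cdot c)$. Otherwise $z(q\cdot c)=z^*(q\cdot c)$ is finite, hence at most $\theta$, and $e-1+w(c)\ge\theta'-1-W\ge\theta$. This proves~\eqref{eq:high}.

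Now fix $q\in H$, $s\in K(q)$ and a pure $\tau$. Take an $\alpha_{z^*}$-path from $(s,q,z^*(q))$ that is consistent with $\tau$ and hits $T$. Every pair $(s',q',e')$ on it has $e'\ge z^*(q')$. Cut the path at its first pair with $q'\notin H$, if there is one, and lower all its credits by $1$. By~\eqref{eq:high}, the result is an $\alpha_z$-path from $(s,q,z(q))$. Either it hits $T$, or it ends in a pair to which~\eqref{eq:low} applies. In the latter case, Remark~\ref{rem:ext} extends it to an $\alpha_z$-path consistent with $\tau$ that hits $T$. So $z$ does not fail at $q$.\qed
\end{proof}

\subsection{Testing a credit function}

We do not compute all the points at which a function fails. One of them is enough, and this is what allows us to bound the counters.

\begin{lemma}\label{lem:test}
Given $z$ with all finite values at most $|Q|W$, one can either find a point at which $z$ fails or establish that $z$ is sound, in doubly exponential time. If $z$ is sound, all pairs $(s,q,z(q))$ with $z(q)<\infty$ are $N'$-exposed for a doubly exponential $N'$. Both bounds are exponential in one-sided games.
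\end{lemma}
\begin{proof}
Let $Z=\{q\mid z(q)<\infty\}$. For $q\in Z$ and any $e$, we have $\alpha_z(q,e)\subseteq\alpha^Z(q)$.

\emph{First stage: ignoring the credit.} Compute the refuges of $\alpha^Z$ by Lemma~\ref{lem:exposed}. If some pair $(s,q)$ with $q\in Z$ is a refuge, then $(s,q,z(q))$ is a refuge of $\alpha_z$, and we return $q$.

Otherwise all these pairs are $N$-exposed for $\alpha^Z$. Put $M=(|Q|+N)W$. From a credit of at least $M$, no sequence of at most $N$ signals leads below $|Q|W$. So, for $q\in Z$ and $e\ge M$, every $\alpha^Z$-path of length at most $N$ from $(s,q)$ is an $\alpha_z$-path from $(s,q,e)$. Hence
\begin{equation}\label{eq:cap}
\text{every pair $(s,q,e)$ with $q\in Z$ and $e\ge M$ is $N$-exposed for $\alpha_z$.}
\end{equation}
By Remark~\ref{rem:ext}, a pure strategy that witnesses a refuge $(s,q,z(q))$ must therefore keep the credit below $M$ on all $\alpha_z$-paths consistent with it.

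\emph{Second stage: bounded credits.} Consider a safety game whose positions are the functions $g\colon S\times Q\to\{-\infty,0,\dots,M-1\}$. Player \PII{} picks $b$, the opponent picks $d$ with $\act(d)=b$, and the next function is
\[
g'(s',q')=\max\bigl\{g(s,q)+w(c)\ \big|\ g(s,q)\ge0,\ s\step{c,d}s',\ q\cdot c=q',\ \act(c)\in\alpha_z(q,g(s,q))\bigr\},
\]
where $\max\emptyset=-\infty$. Player \PII{} loses if $g'$ has an entry of at least $M$, or a finite entry with $s'\in T$.

For $q\in Z$ and $s\in K(q)$, start from the function whose only finite entry is $z(q)$, at $(s,q)$. After $d_1\cdots d_n$, the entry at $(s',q')$ is the largest $e'$ such that some $\alpha_z$-path from $(s,q,z(q))$ with these signals ends in $(s',q',e')$. This follows by induction on $n$, because a step that is allowed with some credit is also allowed with the largest one. Together with the first stage, this shows that $(s,q,z(q))$ is a refuge exactly when \PII{} wins the safety game. We solve the game from all these starting functions, and either return a $q$ for which \PII{} wins or report that $z$ is sound.

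\emph{Bounds.} The number $\gamma$ of positions is at most $(M+1)^{|S||Q|}$. Since $\log M=O(|S||Q|+\log W)$, this is doubly exponential, and it is exponential if \PI{} sees the state. If \PII{} is better informed, all finite entries of a reachable function have the same $q$ and the same value. Then $\gamma=2^{|S|}|Q|M$ positions suffice, and $M$ is exponential. Finally, if $z$ is sound, the opponent wins within $\gamma$ steps, so by~\eqref{eq:cap} we can take $N'=\gamma+N$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:energy}]
We compute $z^*$ by successive lifting, as is done for ordinary energy games~\cite{BCDGR}. Start with $z=0$. While Lemma~\ref{lem:test} returns a point $q$, increase $z(q)$ by $1$, and replace it by $\infty$ if it exceeds $|Q|W$.

The invariant is $z\le z^*$. It implies $\alpha_{z^*}\subseteq\alpha_z$, so $z$ cannot fail at a point where it equals $z^*$. Thus $z(q)<z^*(q)$ at the returned point, and the increment preserves the invariant. So does the replacement by $\infty$, by Lemma~\ref{lem:gap}. After at most $|Q|(|Q|W+1)$ increments, an exponential number, $z$ is sound and hence equal to $z^*$.

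By Lemmas~\ref{lem:credit} and~\ref{lem:gap}, $z^*(q_0)$ is the least credit and obeys the stated bound. The strategy of Lemma~\ref{lem:credit} stores a belief, a counter up to $N'$ and a virtual credit of at most $(|Q|+N')W$, where $N'$ is bounded in Lemma~\ref{lem:test}. The lower bounds are in Lemma~\ref{lem:hard}.\qed
\end{proof}

\section{Limits of Decidability}\label{sec:limits}

Our theorems concern almost-sure B\"uchi objectives and visible weights. Known undecidability results show that these choices are needed.

\begin{proposition}\label{prop:limits}
Each of the following variants of the SAS problem is undecidable, already for POMDPs.
\begin{enumerate}
\item[(a)] The guarantee is trivial, and the almost-sure objective is coB\"uchi.
\item[(b)] The guarantee is $\En(0)$, and weights are attached to transitions instead of signals.
\item[(c)] The guarantee is B\"uchi, and~\eqref{eq:as} is replaced by avoiding $T$ forever with positive probability.
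\end{enumerate}
\end{proposition}
\begin{proof}
Variant (a) is undecidable by~\cite{BGB,CDH}.

For (b), it is undecidable whether some credit suffices to win an energy game with imperfect information and hidden weights~\cite{DDGRT}. Turn such a game into a POMDP by resolving the opponent's choices uniformly at random, and let $T$ be the set of all its states. Add a new initial state, in which \PI{} either stays and gains $1$, or enters the game. If some credit suffices, he collects it and enters. Conversely, a strategy that satisfies~\eqref{eq:as} enters with positive probability after some finite number of steps. By~\eqref{eq:sure}, the credit collected by then suffices.

For (c), it is undecidable whether a probabilistic automaton accepts finite words with probabilities arbitrarily close to $1$~\cite{GO}. Let \PI{} choose the letters and observe nothing else. Add a letter $\sharp$ that leads from accepting states to the initial state, and from all other states to an absorbing set $T$. Record in the state whether the last letter was $\sharp$, and let the guarantee require infinitely many $\sharp$. If there are words $u_i$ accepted with probability at least $1-2^{-i}$, then $u_1\sharp u_2\sharp\cdots$ avoids $T$ with positive probability. Otherwise there is an $\varepsilon>0$ such that each $\sharp$ leads to $T$ with conditional probability at least $\varepsilon$. Every strategy that meets the guarantee then reaches $T$ almost surely.\qed
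\end{proof}

In (b) and (c), each of the two requirements is decidable on its own~\cite{DDGRT,CDH,CDHR}. So decidability of a combination does not follow from decidability of its parts.

\section{Conclusion}

We have shown that parity, mean-payoff and energy guarantees can each be added to almost-sure B\"uchi synthesis, with partial information on both sides, without leaving the complexity class of the almost-sure problem. In all three cases a winning strategy can be organized in bounded phases of random play. The cost of the guarantee is in memory, since the controller must count the steps of these phases.

The three solutions differ in what they retain about a phase: its largest priority, only its length, or the credit along it. We do not treat the conjunction of an energy guarantee with a parity guarantee. The cap in Lemma~\ref{lem:test} relies on testing all pairs at once, whereas the game of rounds tests one starting point at a time, so the two arguments do not combine directly. Guarantees with several weight dimensions are a further open case.

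\end{document}
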